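\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp threshold for the existence of breather solutions in damped and driven nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We determine exactly which values of the damping, the minimal on-site curvature and the ranges of the driving fields rule out discrete breathers in all lattices of anharmonic oscillators with attractive interaction. For parametric driving the answer is an explicit critical damping $\gamma_*$, equal to that of a single linear oscillator under its worst square-wave drive. Above $\gamma_*$ every bounded pattern decays exponentially, whatever the dimension, interaction, coupling strength and waveform. Below $\gamma_*$, for every hard on-site potential, some smooth periodic drive sustains an attracting, exponentially localised breather at weak coupling. In the presence of a direct field, no damping excludes breathers for all potentials unless both fields are constant. An upper bound on the curvature restores a criterion that is independent of the direct field.
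\end{abstract}

\maketitle

\noindent Discrete breathers are time-periodic, spatially localised oscillations of nonlinear lattices (see \cite{Flach} for a review). Their existence at weak coupling was proved in \cite{MacKay} for Hamiltonian networks and in \cite{Sepulchre} for networks with dissipation, where they can be attractors \cite{Marin}. The converse question is how much damping makes them impossible. Hennig \cite{Hennig} proposed the non-existence criterion
\begin{equation}
(\gamma/2)^2>\omega_0^2-B_{max}>0,\label{eq:old}
\end{equation}
where $\gamma$ is the damping, $\omega_0^2$ the minimal curvature of the on-site potential and $B_{max}$ the maximum of the parametric field. Its appeal is that neither the dimension nor the interaction nor the coupling strength enters. The argument in \cite{Hennig} concerns orbits on which all oscillators cross zero simultaneously and the spread of the displacements is symmetric in time. We shall see that (\ref{eq:old}) is neither necessary nor sufficient for the absence of general breathers.

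For one linear oscillator whose stiffness varies arbitrarily between $m$ and $M$, the least stabilising damping is known. It was found by optimal control in \cite{Rahn}, and Lyapunov functions for such planar problems can be assembled from first integrals \cite{Holcman}. Systems with many degrees of freedom have been treated with quadratic Lyapunov functions, as in the circle criterion \cite{Narendra} and the work on forced oscillators in \cite{Alonso,Haraux}. This gives conditions of the type $\gamma>\sqrt M-\sqrt m$, which for weak modulation exceed the threshold of the single oscillator by a factor $\pi/2$ (cf.\ \cite{Haraux}).

Our aim is to replace (\ref{eq:old}) by a necessary and sufficient condition. Theorem 1 shows that the exact threshold of one linear oscillator controls every parametrically driven nonlinear lattice. The new ingredient is a non-quadratic Lyapunov function, obtained by applying the planar construction to the norm of the whole configuration. Theorem 2 produces attracting breathers at every smaller damping. Theorem 3 completes the classification for arbitrary ranges of both fields, and Theorem 4 treats direct driving under an upper bound on the curvature.

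We consider the system of \cite{Hennig}, with the signs of the coupling as in the example given there:
\begin{eqnarray}
\ddot q_n+\gamma\dot q_n+U'(q_n)&=&A(t)+B(t)q_n+F_n(q),\qquad n\in\mathbb Z^d,\label{eq:start}\\
F_n(q)&=&\sum_{j\in\mathcal N}\kappa_j\left[V'(q_{n+j}-q_n)-V'(q_n-q_{n-j})\right].\nonumber
\end{eqnarray}
Here $\gamma>0$, $\kappa_j\ge0$, and $\mathcal N\subset\mathbb Z^d$ is finite. The potentials are analytic and satisfy
\[
U(0)=U'(0)=V(0)=V'(0)=0,\qquad V''\ge0,\qquad U''\ge\omega_0^2>0\ \mbox{ on }\mathcal D,
\]
where $\mathcal D\ni0$ is a closed interval in which all displacements are assumed to stay. For a soft potential, $\mathcal D$ lies between the inflection points. We call $U$ {\it hard} if it is not quadratic, $\mathcal D=\mathbb R$ and $U''(0)=\omega_0^2$. The direct field $A$ and the parametric field $B$ are smooth, with values in given ranges $[A_{min},A_{max}]$ and $[B_{min},B_{max}]$. They need not be periodic. We write
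\[
\psi(x)=U'(x)-\omega_0^2x,\qquad p(t)=\omega_0^2-B(t),\qquad m=\omega_0^2-B_{max},\qquad M=\omega_0^2-B_{min},
\]
so that $m\le p(t)\le M$.

A {\it breather} is a $T_b$-periodic solution, neither static nor spatially uniform, for which there is a uniform $T_b$-periodic solution $\bar q(t)$ such that $(q-\bar q,\dot q-\dot{\bar q})$ is a continuous function of time with values in $\ell^2\times\ell^2$. No symmetry or phase relation is imposed. We call a breather {\it attracting} if it is locally exponentially stable in the supremum norm and $|q_n-\bar q|\le Ce^{-|n|}$. A solution is {\it bounded} if $q_n(t)$ and $\dot q_n(t)$ are bounded uniformly in $n$ and $t\ge0$.

Constant fields admit no breathers. Indeed, dissipation of energy forces $\bar q$ to be static. The energy relative to $\bar q$ is then finite and has derivative $-\gamma\sum_n\dot q_n^2$, so $q$ is static too.

To define the threshold, let $0\le m<M$ and $0<\gamma<2\sqrt M$, and put
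\begin{equation}
t_+=\int_0^\infty\frac{ds}{s^2+\gamma s+m},\qquad t_-=\int_{-\infty}^0\frac{ds}{s^2+\gamma s+M},\qquad
a_+=me^{\gamma t_+},\qquad a_-=Me^{-\gamma t_-}.\label{eq:times}
\end{equation}
For $m=0$ we give $a_+$ its limiting value $\gamma^2$. The substitution $s\to\gamma s$ shows that, as $\gamma$ runs through $(0,2\sqrt M)$, the number $a_+$ increases strictly from $m$, while $a_-$ decreases strictly from $M$ to $0$. Hence there is a unique value $\gamma_*=\gamma_*(m,M)$ at which $a_+=a_-$, and it depends continuously on $m$ and $M$. For $m>0$ it is the root of
\begin{equation}
\gamma\,(t_++t_-)=\ln(M/m).\label{eq:threshold}
\end{equation}
As $M/m\to1$, both times are asymptotic to $\pi/(2\sqrt m)$, so that $\gamma_*\sim\frac2\pi(\sqrt M-\sqrt m)$.

The function $f$ in the next proof encodes the piecewise first integral of the single oscillator. What allows the passage to a lattice is the two-sided bound on $\theta$.

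\vspace*{0.4cm}
\noindent{\bf Lemma 1:} Let $0\le m<M$ and $\beta=e^{-\gamma_*t_-}$, with $t_-$ evaluated at $\gamma_*$. Set $\mu(w)=m$ for $w>0$ and $\mu(w)=M$ for $w<0$. There is a continuous function $g$ on $\mathbb R$ with $g(0)=\beta M/2$, smooth for $w\ne0$, whose derivative $\theta=g'$ satisfies, for $w\neq0$,
\begin{eqnarray}
&&2wg=\gamma_*w^2+\mu w+\theta\,(w^2+\gamma_*w+\mu),\label{eq:gode}\\
&&0\le\theta\le\gamma_*,\qquad (w+\theta)/w\ge\beta.\label{eq:gbounds}
\end{eqnarray}

\noindent{\bf Proof:} The function $Q(w)=w^2+\gamma_*w+\mu(w)$ is positive for $w\neq0$. Define
\[
\tau(w)=\int_w^\infty\frac{ds}{Q(s)}\quad(w>0),\qquad \tau(w)=-\int_{-\infty}^w\frac{ds}{Q(s)}\quad(w<0),
\]
and set $f=\frac12Qe^{\gamma_*\tau}$ and $g=f-w^2/2$. The one-sided limits of $f$ at $0$ are $a_\pm/2$, and both equal $\beta M/2$ by the definition of $\gamma_*$. (If $m=0$, then $f=(w+\gamma_*)^2/2$ for $w>0$.) From $\tau'=-1/Q$ we obtain
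\[
w+\theta=f'=we^{\gamma_*\tau}.
\]
Thus $Qf'=2wf$, which is (\ref{eq:gode}). Also $(w+\theta)/w=e^{\gamma_*\tau}\ge\beta$, and $\theta=w(e^{\gamma_*\tau}-1)\ge0$ because $\tau$ has the sign of $w$.

It remains to bound $\theta$ from above. For $-\gamma_*\le w<0$ we have $\theta\le|w|\le\gamma_*$. For the other values of $w$ we use $Q(s)\ge s(s+\gamma_*)>0$ in the integral. This gives $e^{\gamma_*\tau}\le1+\gamma_*/w$ if $w>0$, and $e^{\gamma_*\tau}\ge1+\gamma_*/w$ if $w<-\gamma_*$. In both cases $\theta\le\gamma_*$. \hfill$\square$

\vspace*{0.4cm}
\noindent{\bf Theorem 1:} Let $A\equiv0$ and $0\le m<M$. The following hold for hard and soft $U$ and for arbitrary $d$, $\mathcal N$, $V$, $\kappa_j$ and $B(t)$.

(i) If $\gamma\ge\gamma_*(m,M)$, Eq.\,(\ref{eq:start}) has no breathers.

(ii) If $m>0$ and $\gamma>\gamma_*(m,M)$, every bounded solution satisfies
\[
\sup_n\left(|q_n(t)|+|\dot q_n(t)|\right)\le Ce^{-\nu t},\qquad t\ge0,
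\]
with a rate $\nu>0$ that depends only on $\gamma$, $m$ and $M$.

\vspace*{0.3cm}
\noindent{\bf Proof:} First let $(q,\dot q)$ be square summable, and put
\begin{eqnarray*}
I&=&\sum_nq_n^2,\qquad J=\sum_nq_n\dot q_n,\qquad K=\sum_n\dot q_n^2,\\
\Psi&=&\sum_n\Big[U(q_n)-\tfrac12\omega_0^2q_n^2+\sum_j\kappa_jV(q_{n+j}-q_n)\Big],\\
P&=&\sum_n\Big[q_n\psi(q_n)+\sum_j\kappa_j(q_{n+j}-q_n)V'(q_{n+j}-q_n)\Big].
\end{eqnarray*}
Convexity gives $P\ge\Psi\ge0$. Summation by parts gives
\begin{equation}
\dot I=2J,\qquad \dot J=K-\gamma J-pI-P,\qquad \frac{d}{dt}\Big(\frac K2+\Psi\Big)=-\gamma K-pJ.\label{eq:moments}
\end{equation}
Our Lyapunov function is
\[
H=\frac K2+\Psi+G,\qquad G=I\,g(w),\qquad w=\frac JI,
\]
with $G=0$ when $I=0$. By (\ref{eq:gbounds}),
\begin{equation}
|G-g(0)I|\le\gamma_*|J|,\label{eq:G}
\end{equation}
so $H$ is continuous in time.

Let $\delta=\gamma-\gamma_*\ge0$. At times when $J\ne0$ we have $\dot G=2wI(g-w\theta)+\theta\dot J$. Inserting (\ref{eq:gode}) and (\ref{eq:moments}) yields
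\begin{equation}
\dot H=-(\gamma_*-\theta)(K-w^2I)-\theta P-(p-\mu)(w+\theta)I-\delta\,(K+\theta wI).\label{eq:identity}
\end{equation}
The Cauchy--Schwarz inequality gives $K\ge w^2I$. Hence the first two terms are non-positive by (\ref{eq:gbounds}). With $\rho(t)=\min\{p-m,M-p\}$, the same bounds give
\[
(p-\mu)(w+\theta)I\ge\beta\rho|J|,\qquad K+\theta wI=(K-w^2I)+w(w+\theta)I\ge\beta K.
\]
Therefore
\begin{equation}
\dot H\le-\beta\delta K-\beta\rho|J|.\label{eq:decay}
\end{equation}
At times when $J=\dot J=0$, the bound (\ref{eq:G}) shows that $\dot G=0$. Then $\dot H=-\gamma K$, and (\ref{eq:decay}) holds again. The remaining times are simple zeros of $J$. They form a countable set, so (\ref{eq:decay}) may be integrated.

(i) We may assume that $B$ is not constant, so that $m<p<M$ on some open time interval. Along a periodic square-summable solution $H$ is periodic and non-increasing, hence constant. By (\ref{eq:decay}), $J$ vanishes on the interval. There $0=\dot H=-\gamma K$, and consequently $0=\dot J=-pI-P$, which forces $I=0$. By uniqueness the solution vanishes identically. This argument applies also to a single uncoupled oscillator, so the background $\bar q$ of a breather must be zero. The breather is then square summable and must vanish, a contradiction.

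(ii) Fix a site $n_0$ and $0<\alpha\le1$, and insert the weight $r_n=e^{-\alpha|n-n_0|}$ into each sum over $n$ defining $I,J,K,\Psi$ and $P$. These sums converge for a bounded solution and can be differentiated term by term. For $\xi=q$ or $\xi=\dot q$,
\[
\sum_nr_n\xi_nF_n=-\sum_{n,j}\kappa_jV'(q_{n+j}-q_n)\left[r_n(\xi_{n+j}-\xi_n)+(r_{n+j}-r_n)\xi_{n+j}\right].
\]
We have $|r_{n+j}-r_n|\le C\alpha r_n$, and $|V'(u)|\le C|u|$ on the range of the solution. Thus the last two identities in (\ref{eq:moments}) hold up to errors $O(\alpha E)$, where
\[
E=\tfrac12(K+MI)+\Psi,
\]
with constants independent of $\alpha$, $n_0$ and $t$. Since $\theta$ is bounded, (\ref{eq:decay}) holds up to such an error as well.

Integrating the last inequality in (\ref{eq:gbounds}) gives $w^2/2+g(w)\ge\beta(w^2+M)/2$, whence $H\ge\beta E$. From (\ref{eq:G}) and $\gamma_*<2\sqrt M$ we get $H\le3E$. Set
\[
\widetilde H=H+\epsilon\,(J+\gamma I/2),\qquad \epsilon=\beta\delta/2.
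\]
Because $J+\gamma I/2\ge-K/(2\gamma)$ and $\epsilon\le\beta\gamma/2$, we have $\beta E/2\le\widetilde H\le C_1E$ with $C_1=C_1(\gamma,m,M)$. Moreover
\[
\frac{d\widetilde H}{dt}\le-\epsilon\,(K+mI+\Psi)+O(\alpha E)\le-\frac{\epsilon m}{M}E+O(\alpha E).
\]
For small $\alpha$ it follows that $\widetilde H$ decays at the rate $\epsilon m/(2MC_1)$ at least. Its initial value is bounded uniformly in $n_0$, and it controls $q_{n_0}^2+\dot q_{n_0}^2$. This proves (ii). \hfill$\square$

\vspace*{0.4cm}
\noindent Remark: The proof applies equally to finite lattices with periodic boundary conditions. For a hard potential and square-summable data, boundedness in (ii) is automatic, since $\beta E\le H$ and $H$ does not increase.

\vspace*{0.4cm}
We turn to existence. We call a periodic solution of the uncoupled oscillator a {\it sink} if both of its Floquet multipliers lie inside the unit circle. The following is the continuation argument of \cite{Sepulchre}.

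\vspace*{0.4cm}
\noindent{\bf Lemma 2:} Let the fields be $T_b$-periodic. Suppose that the uncoupled oscillator has two distinct $T_b$-periodic sinks $\bar q$ and $x$, with $x$ not constant. Then for any $d$, $\mathcal N$ and $V$, and all sufficiently small $\kappa_j$, Eq.\,(\ref{eq:start}) has an attracting breather with background $\bar q$.

\vspace*{0.3cm}
\noindent{\bf Proof:} At zero coupling take $q_0=x$ and $q_n=\bar q$ for $n\ne0$. Near this solution the period map is $C^1$ in the state and in the $\kappa_j$. This holds both in the supremum norm and in the norm $\sup_ne^{|n|}(|q_n-\bar q|+|\dot q_n-\dot{\bar q}|)$. At zero coupling its derivative is block diagonal, with the two monodromy matrices as blocks, and so has spectral radius less than one. The implicit function theorem continues the fixed point in the weighted space. The spectral radius in the supremum norm stays below one by upper semicontinuity. \hfill$\square$

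\vspace*{0.4cm}
\noindent{\bf Theorem 2:} Let $A\equiv0$, $0\le m<M$ and $0<\gamma<\gamma_*(m,M)$, and let $U$ be any hard potential. There is a smooth periodic field with $B_{min}<B(t)<B_{max}$ such that, for any $d$, $\mathcal N$ and $V$ and all sufficiently small $\kappa_j$, Eq.\,(\ref{eq:start}) has an attracting breather with background $\bar q=0$.

\vspace*{0.3cm}
\noindent{\bf Proof:} Since $\psi'\ge0=\psi'(0)$ and $\psi$ is analytic and not zero, $\psi(x)=cx^k+O(x^{k+1})$ with $c>0$ and $k\ge3$ odd. By Lemma 2 it suffices to find a smooth periodic $p$, with values in $(m,M)$, for which
\begin{equation}
\ddot x+\gamma\dot x+p(t)x+\psi(x)=0\label{eq:single}
\end{equation}
has both zero and a non-zero periodic solution as sinks. The latter cannot be constant, because $p>0$ and $x\psi(x)\ge0$. We first create a non-zero sink by period doubling, which destabilises the origin. We then insert a pulse that restores the stability of the origin.

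{\it Step 1: period doubling.} By hypothesis $a_+<a_-$. This remains true when $m$ is replaced by a slightly larger $m'$. Since $a_-\to0$ as $M\downarrow\gamma^2/4$, there is $M'\in(\gamma^2/4,M)$ such that $a_+=a_-$ for the pair $(m',M')$. Then $m'<a_+=a_-<M'$. From now on $t_\pm$ and $a_\pm$ refer to this pair. Let $T=t_++t_-$, and let $p_0$ be the $T$-periodic function equal to $m'$ on $(0,t_+)$ and to $M'$ on $(t_+,T)$.

Let $y$ solve $\ddot y+\gamma\dot y+p_0y=0$ with $y(0)=0$ and $\dot y(0)=1$. The ratio $w=\dot y/y$ obeys $\dot w=-(w^2+\gamma w+p_0)$. By (\ref{eq:times}), $y>0$ on $(0,T)$, $\dot y$ changes sign only at $t_+$, and $y(T)=0$. The quantity $e^{\gamma t}(\dot y^2+\gamma y\dot y+p_0y^2)$ is constant on each of the two subintervals, so $\dot y(T)^2=a_-/a_+=1$. Hence the multipliers are $-1$ and $-e^{-\gamma T}$.

Define $z=e^{\gamma t}\dot y$ on $[0,t_+]$ and $z=e^{\gamma(t-T)}\dot y$ on $[t_+,T]$. Because $a_+=a_-$, this function is $C^1$. It satisfies
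\[
\ddot z-\gamma\dot z+p_0z=0,\qquad z(0)=-z(T)=1,\qquad \dot z(0)=\dot z(T)=0.
\]
Furthermore $z>\dot y$ except at $0$, $t_+$ and $T$. Therefore
\[
c_l:=\int_0^Ty^lz\,dt=\int_0^Ty^l(z-\dot y)\,dt>0,\qquad l\ge1.
\]

Let $\Pi$ be the period map of (\ref{eq:single}) with $p=p_0-\sigma$. Multiplying the equation by $z$ and integrating shows that $u=\dot x+\gamma x$ obeys
\[
u(T)=-u(0)-\int_0^Tz\,[\sigma x-\psi(x)]\,dt.
\]
We use the reduction principle \cite{Kuznetsov}: in a neighbourhood of the origin independent of small $\sigma$, the map $\Pi$ is conjugate to the product of its restriction to a centre manifold and a linear contraction. As $\Pi$ has no nonlinear terms of degree below $k$, the restriction is
\[
u\mapsto-\lambda u+bu^k+O(u^{k+1}),\qquad \lambda=1+c_1\sigma+O(\sigma^2),\qquad b=c\,c_k+O(\sigma).
\]
Its second iterate is $u\mapsto\lambda^2u-b(\lambda+\lambda^k)u^k+O(u^{k+1})$, so the bifurcation is supercritical. Consequently there is a neighbourhood $\Omega$ of the origin with the following properties for all small $\sigma>0$. The origin is a saddle, with eigenlines $E^u$ and $E^s$ and a smooth local stable manifold $W^s$. There is a hyperbolic attracting two-cycle $\{X_+,X_-\}$, which tends to the origin as $\sigma\to0$. This cycle attracts every point of $\Omega\setminus W^s$.

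{\it Step 2: the pulse.} Since $M'>\gamma^2/4$, the linear flow with $p=M'$ turns every line through a half-turn in the time $\pi/\sqrt{M'-\gamma^2/4}$. At some earlier time $S>0$ it carries $E^u$ to $E^s$. Put $p=p_0-\sigma$ for $t<0$ and $p=M'$ for $0<t<S$. Let $x(t)$ be the solution of (\ref{eq:single}) that passes through $X_+$ at $t=0$. It is $2T$-periodic for $t\le0$. Fix $\sigma<m'-m$ so small that $(x,\dot x)(S)\in\Omega$.

For a positive multiple $L$ of $2T$, let $R$ be the flow map from time $-L$ to time $S$ with coefficient $p+\eta$. We claim that $L$ and an arbitrarily small bounded function $\eta$ can be chosen so that
\begin{equation}
DR(0)E^u=E^s,\qquad R(X_+)\in\Omega\setminus W^s.\label{eq:pulse}
\end{equation}
The choice $\eta=0$ works unless $(x,\dot x)(S)\in W^s$, so suppose that this is the case.

Fix $0\ne e_u\in E^u$. Let $\phi_1(\eta)$ be the $E^u$-component of $DR(0)e_u$, and let $\phi_2(\eta)$ be the signed distance of $R(X_+)$ from $W^s$. Both vanish at $\eta=0$. Let $Y\not\equiv0$ solve the equation linearised at zero, with data in $E^u$ at $t=0$. Let $\xi\not\equiv0$ solve the equation linearised at $x$, with data tangent to $W^s$ at $t=S$. The first variation $x_1$ of $x$ in the direction $\eta$ satisfies
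\[
\frac{d}{dt}\left[e^{\gamma t}(\xi\dot x_1-\dot\xi x_1)\right]=-e^{\gamma t}x\xi\eta,
\]
and the variation of $Y$ satisfies the same identity with $x$ and $\xi$ both replaced by $Y$. Thus, up to non-zero factors, the differentials of $\phi_1$ and $\phi_2$ at $\eta=0$ are
\[
\eta\mapsto\int_{-L}^Se^{\gamma t}\,Y^2\eta\,dt,\qquad \eta\mapsto\int_{-L}^Se^{\gamma t}\,x\xi\,\eta\,dt.
\]
As $t\to-\infty$, the function $Y$ tends to zero. On the other hand $x\xi$ is unbounded, since $x$ is periodic and not zero while every non-trivial variation of a sink grows in backward time. So $Y^2$ and $x\xi$ are linearly independent on $[-L,S]$ for large $L$. Then $(\phi_1,\phi_2)$ is a submersion at $\eta=0$, and a small $\eta$ gives $\phi_1=0$ and $\phi_2\neq0$. This proves (\ref{eq:pulse}).

{\it Step 3: the periodic drive.} Follow the coefficient of Step 2 by $N$ periods of $p_0-\sigma$, and repeat the whole sequence with period $T_b=L+S+NT$. The period map is $\Pi^N\circ R$. By (\ref{eq:pulse}), $\Pi^NR(X_+)\to X_+$ as $N\to\infty$ through integers of one parity. The cycle is hyperbolic and attracting, so on a small closed disc about $X_+$ these maps converge in $C^1$ to the constant $X_+$. For large $N$ they are contractions of the disc, which gives a non-zero sink.

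In a basis adapted to $E^u\oplus E^s$, the first diagonal entry of $DR(0)$ vanishes by (\ref{eq:pulse}). The trace of $D\Pi(0)^NDR(0)$ therefore involves only the stable multiplier and tends to zero. So does its determinant $e^{-\gamma T_b}$. Hence the origin is also a sink for large $N$.

The coefficient takes values in a compact subset of $(m,M)$, and so do its mollifications. These converge to it in $L^1(0,T_b)$, so the period maps converge in $C^1$ on compact sets. Both sinks therefore persist for a smooth $p$. \hfill$\square$

\vspace*{0.4cm}
We can now give the exact replacement for (\ref{eq:old}).

\vspace*{0.4cm}
\noindent{\bf Theorem 3:} Fix $\gamma>0$, $\omega_0>0$ and the ranges of the two fields. Breathers are absent from all systems (\ref{eq:start}) with these data and a hard on-site potential if and only if either both ranges are single points, or
\begin{equation}
A_{min}=A_{max}=0,\qquad 0\le m<M,\qquad \gamma\ge\gamma_*(m,M).\label{eq:new}
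\end{equation}
In every other case there are a hard potential and smooth periodic fields in the given ranges that sustain an attracting breather for any $d$, $\mathcal N$ and $V$ and all sufficiently small $\kappa_j$.

\vspace*{0.3cm}
\noindent{\bf Proof:} Sufficiency follows from Theorem 1 and the observation on constant fields. For the converse, suppose that at least one range is not a point and that (\ref{eq:new}) fails.

Let first $A_{min}=A_{max}=0$. If $m\ge0$, Theorem 2 applies. If $m<0$, take $U=\omega_0^2q^2/2+q^4/4$ and a constant $B_c\in(B_{min},B_{max})$ with $B_c>\omega_0^2$. The equilibria $\pm\sqrt{B_c-\omega_0^2}$ are sinks. A small periodic modulation of $B$ turns them into non-constant periodic sinks, and Lemma 2 applies.

Now let the range of $A$ differ from $\{0\}$. We embed a bistable Duffing oscillator in $U$ on a small scale. Consider
\begin{equation}
u''+\varepsilon u'+u+u^3=a(s),\qquad a(s)=\tfrac85\varepsilon^{3/2}\cos[(1+\varepsilon)s],\label{eq:duffing}
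\end{equation}
where primes denote derivatives with respect to $s$. With $u=\sqrt\varepsilon\,{\rm Re}\,(Ze^{i(1+\varepsilon)s})$, the averaged equation is
\[
2iZ'=\varepsilon\left[(2-i-\chi)Z+\tfrac85\right],\qquad \chi=\tfrac34|Z|^2.
\]
Its equilibria correspond to the roots of $\Phi(\chi):=\chi[1+(\chi-2)^2]=48/25$. There are three simple roots, because $48/25$ lies between the critical values $50/27$ and $2$ of $\Phi$. The Jacobian has trace $-\varepsilon$ and determinant $\varepsilon^2\Phi'(\chi)/4$, so the two outer roots are stable. By the averaging theorem, hyperbolic equilibria of the averaged equation give periodic solutions of the same stability type \cite{Guckenheimer}. Hence for small $\varepsilon$, Eq.\,(\ref{eq:duffing}) has two non-constant periodic sinks with $|u|<1$.

Choose $A_c\ne0$ and $B_c$ in the respective ranges, each in the interior unless its range is a point. After the reflection $q\to-q$ if necessary, $A_c>0$. Choose $q_c>0$ with $A_c+B_cq_c>\omega_0^2q_c$. Fix $\varepsilon$ so small that $\Lambda=\gamma/\varepsilon$ also satisfies $B_c+\Lambda^2>\omega_0^2$. For small $\zeta>0$ prescribe
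\[
U'(q_c+\zeta u)=A_c+B_c(q_c+\zeta u)+\zeta\Lambda^2(u+u^3),\qquad |u|\le1.
\]
If the range of $A$ is not a point, take $A=A_c+\zeta\Lambda^2a(\Lambda t)$ and $B=B_c$. Otherwise take $A=A_c$ and $B=B_c+\zeta\Lambda^2a(\Lambda t)/q_c$. The substitution $q=q_c+\zeta u(\Lambda t)$ reduces the uncoupled oscillator to (\ref{eq:duffing}), with $a$ multiplied by $1+\zeta u/q_c$ in the second case. Fix $\zeta$ so small that the fields lie in their ranges, both sinks are present, and $U'-\omega_0^2q>0$ on $[q_c-\zeta,q_c+\zeta]\subset(0,\infty)$.

On this interval $U''-\omega_0^2$ is positive too. We can therefore extend $U'$ to $[0,q_c+\zeta]$ in the form
\[
U'(q)=\omega_0^2q+\int_0^qv^2h(v)^2\,dv
\]
with $h$ continuous. Replacing $h$ by a close polynomial approximation gives a hard polynomial potential and changes $U'$ little in $C^1$. The sinks persist, and Lemma 2 completes the proof. \hfill$\square$

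\vspace*{0.4cm}
Thus a criterion that is independent of the direct field needs more information than the minimal curvature. An upper bound on the curvature suffices, as it does for bounded soft motions. The next statement adapts the quadratic method of \cite{Narendra,Alonso,Haraux} to convex interactions on the infinite lattice.

\vspace*{0.4cm}
\noindent{\bf Theorem 4:} Let $m>0$ and $\widehat M=\sup_{\mathcal D}U''-B_{min}<\infty$, and suppose that $\gamma>\sqrt{\widehat M}-\sqrt m$. Then, for arbitrary $A(t)$, $d$, $\mathcal N$, $V$ and $\kappa_j$, the spread $\sup_nq_n-\inf_nq_n$ of every bounded solution decays exponentially. In particular there are no breathers.

\vspace*{0.3cm}
\noindent{\bf Proof:} Continue $U$ outside $\mathcal D$ with constant second derivative, and let $\bar q$ be any uniform solution of the resulting system. The deviation $x_n=q_n-\bar q$ satisfies
\[
\ddot x_n+\gamma\dot x_n+D_n(t)x_n=F_n(x),\qquad m\le D_n\le\widehat M.
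\]
Form the weighted sums $I,J,K$ for $x$ as in Theorem 1(ii), and let $W$ be the weighted interaction energy. With $\bar m=(m\widehat M)^{1/2}$, the function
\[
H=\frac K2+\frac\gamma2J+\Big(\frac{\bar m}2+\frac{\gamma^2}4\Big)I+W
\]
is comparable to $K+I+W$. Using $uV'(u)\ge V(u)$, we find
\[
\dot H\le-\sum_nr_n\left[\frac\gamma2\left(\dot x_n^2+D_nx_n^2\right)+(D_n-\bar m)x_n\dot x_n\right]-\frac\gamma2W+O(\alpha H).
\]
Since $|D_n-\bar m|\le(\sqrt{\widehat M}-\sqrt m)\sqrt{D_n}$, the sum is at least $\frac12(\gamma-\sqrt{\widehat M}+\sqrt m)(K+mI)$. For small $\alpha$, therefore, $H$ decays exponentially, uniformly in $n_0$. \hfill$\square$

\vspace*{0.4cm}
The constant $\sqrt{\widehat M}-\sqrt m$ cannot be lowered below $\gamma_*(m,\widehat M)$. To see this, apply Theorem 2 to the potential with $U''=\omega_0^2+\zeta q^2/(1+q^2)$, with $M=\widehat M-\zeta$ and $\zeta$ small. We have not determined the optimal constant for direct driving between these two bounds.

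As an illustration we take the chain studied in \cite{Hennig}, with $U=q^2/2+q^4/4$ and harmonic nearest-neighbour coupling, and set $A\equiv0$ and $|B(t)|\le B_0<1$. For weak modulation, (\ref{eq:old}) demands a damping close to $2$. Theorem 1 excludes breathers already for $\gamma\ge\gamma_*\sim2B_0/\pi$. The quadratic method requires $\gamma>\sqrt{1+B_0}-\sqrt{1-B_0}\sim B_0$.

For strong modulation the comparison is reversed. The values $B_0=0.99$ and $\gamma=0.35$ used in \cite{Hennig} satisfy (\ref{eq:old}). Here $m=0.01$ and $M=1.99$, and
\[
t_+\le\int_0^\infty\frac{ds}{(s+0.1)^2}=10,\qquad t_-<\frac{\pi}{\sqrt{M-\gamma^2/4}}<2.3.
\]
Hence $\gamma(t_++t_-)<4.4<\ln199$, that is, $\gamma<\gamma_*$. By Theorem 2 this chain has attracting breathers at weak coupling for a suitable smooth periodic $B$ with $|B|<0.99$. This is compatible with the decay reported in \cite{Hennig} for one sinusoidal drive and one coupling strength. It does show that neither (\ref{eq:old}) nor the condition $B_{max}>\omega_0^2$, stated there as necessary for existence, extends to general breathers.

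In conclusion, we have found all values of the damping, the minimal curvature and the field ranges that by themselves exclude breathers from (\ref{eq:start}). Under parametric driving, hard anharmonicity and attractive coupling never raise the critical damping above that of one linear oscillator, and attracting breathers occur at every damping below it. The threshold is sharp with respect to the choice of waveform and coupling. For a prescribed waveform or a prescribed strong coupling, a smaller damping may suffice, and finding it remains open.

\end{document}
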